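\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Convergence of minimal rays]{Convergence of minimal rays \\ on surfaces of genus greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any Finsler metric on a closed orientable surface of genus greater than one, J.~P.~Schr\"oder proved that two minimal rays with the same non-periodic endpoint come arbitrarily close. We show that they are asymptotic for all endpoints outside a set of Hausdorff dimension at most $1/2$, and that the value $1/2$ is attained. For almost every endpoint they converge with the exponent of the hyperbolic plane. For every non-periodic endpoint their close encounters recur with bounded gaps, but their mean distance need not tend to zero.
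\end{abstract}

\maketitle

\section{Introduction and main results}

We first fix the setting. Let $M=X/\Gamma$ be a closed orientable surface of genus $>1$ with a metric $g$ of curvature $-1$, where $(X,g)$ is the Poincar\'e disc. We put $o=0$ and $\|x\|=d_g(o,x)$. Areas are measured with $g$, while lengths of arcs and Hausdorff dimension on $S^1=\partial X$ are euclidean. The countable set of fixed points of non-trivial elements of $\Gamma$ is $\Fix(\Gamma)\subset S^1$. Let $\G$ be the space of oriented $g$-geodesics, and write $(\eta,\xi)$ for the one running from $\eta$ to $\xi$. An \emph{axis} is a member of $\G$ with non-trivial stabilizer in $\Gamma$.

Let $F$ be a smooth, strongly convex, $\Gamma$-invariant Finsler metric on $X$, not necessarily reversible. Denote by $SX$ its unit tangent bundle, by $\phi_F^t$ its geodesic flow, and by $c_v$ the geodesic with initial vector $v$. A \emph{ray} or a \emph{minimal geodesic} is a unit speed geodesic, defined on $[0,\infty)$ or on $\R$ respectively, all of whose segments minimize $F$-length. By the work of H.~M.~Morse \cite{morse}, extended to Finsler metrics by E.~M.~Zaustinsky \cite{zaustinsky}, such curves have endpoints in $S^1$. Let $\RR_+(\xi)$ be the set of initial vectors of rays ending at $\xi$. Let $\M(\g)$ be the set of minimal geodesics of \emph{type} $\g\in\G$, that is, with the endpoints of $\g$.

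Morse described $\RR_+(\xi)$ for $\xi\in\Fix(\Gamma)$, where two rays may stay a positive distance apart. The other directions were treated by J.~P.~Schr\"oder, first almost all of them \cite{part1} and then all; see also the survey \cite{survey}.

\begin{thm}[Schr\"oder \cite{part2}]\label{schroeder}
If $\xi\in S^1-\Fix(\Gamma)$ and $v,w\in\RR_+(\xi)$, then $\liminf_{t\to\infty}d_g(c_v(\R),c_w(t))=0$.
\end{thm}

It is natural to ask whether the lower limit is a limit, as it is in non-positive curvature. Put
\[ \delta_{v,w}(t):=d_g\big(c_v[0,\infty),c_w(t)\big). \]
For $0\le\kappa<1$, let $E_\kappa$ be the set of $\xi\in S^1-\Fix(\Gamma)$ for which some $v,w\in\RR_+(\xi)$ satisfy
\[ \limsup_{t\to\infty}\, e^{\kappa\|c_w(t)\|}\,\delta_{v,w}(t)>0 . \]
Thus $E_0$ consists of the non-periodic directions whose rays are not all asymptotic.

\begin{mainthm}\label{main}
Let $F$ be any Finsler metric on $M$.
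\begin{enumerate}[(i)]
\item We have $\dim_H E_\kappa\le(1+\kappa)/2$. In particular, outside a set of directions $\xi$ of Hausdorff dimension at most $1/2$,
\[ \lim_{t\to\infty}\delta_{v,w}(t)=0\qquad\forall v,w\in\RR_+(\xi). \]
\item For Lebesgue almost every $\xi$ and all $v,w\in\RR_+(\xi)$,
\[ \delta_{v,w}(t)=o\big(\|c_w(t)\|^2\,e^{-\|c_w(t)\|}\big). \]
\item For every $\e>0$ there is $L=L(F,g,\e)$ with the following property. If $\xi\in S^1-\Fix(\Gamma)$ and $v,w\in\RR_+(\xi)$, then for all sufficiently large $T$ there is $t\in[T,T+L]$ with $\delta_{v,w}(t)<\e$.
\end{enumerate}
\end{mainthm}

Part (iii) contains Theorem \ref{schroeder}, which is not used in the proof. Part (i) has the following dynamical form.

\begin{cor}\label{stable}
For all $\xi$ outside a set of Hausdorff dimension at most $1/2$, the set $\RR_+(\xi)$ lies in one weak stable set: for $v,w\in\RR_+(\xi)$ there is $t_0\in\R$ such that the distance between $\phi_F^{t+t_0}v$ and $\phi_F^tw$ tends to zero.
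\end{cor}

The exponent in (ii) is optimal, as $F=|.|_g$ shows. The next theorem shows that the bound $1/2$ is optimal too, that $E_0$ is often topologically large, and that (iii) cannot be upgraded to convergence in the mean or to a universal rate.

\begin{thm}\label{sharp}
\begin{enumerate}[(i)]
\item In every genus $>1$ there are a hyperbolic metric $g$ and a conformal Riemannian metric $F$ for which $\dim_HE_0=1/2$.
\item Suppose that for some $x\in X$ and $\xi_0\in S^1$ no minimal geodesic through $x$ ends at $\xi_0$. Then $E_0$ is residual in $S^1$. The hypothesis holds for a non-empty $C^0$-open set of metrics. It also holds if $F$ has conjugate points and $\M(\al)$ is a single geodesic for each axis $\al$.
\item Let $\omega$ be a positive function with $\omega(T)\to0$ as $T\to\infty$. In every genus $>1$ there is a smooth Riemannian metric with two minimal geodesics $a,b$ of the same type, ending outside $\Fix(\Gamma)$, such that
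\[ \limsup_{T\to\infty}\frac1T\int_0^Td_g(a(t),b(\R))\,dt>0, \]
and $\min_{0\le t\le T}d_g(a(t),b(\R))\ge\omega(T)$ for arbitrarily large $T$.
\end{enumerate}
\end{thm}

The condition on axes in (ii) is generic in every conformal class \cite{generic}. So the statement of Theorem \ref{schroeder} with $\lim$ in place of $\liminf$ fails for conformally generic metrics with conjugate points.

\begin{remark}
The closest results we know on the size of exceptional sets concern coalescence of rays in other models. K.~Dankwart \cite{dankwart} proved coalescence in typical directions on flat surfaces with cone points. For first passage percolation on hyperbolic groups, R.~Basu and M.~Mj \cite{basu-mj} proved that the exceptional directions have less than full dimension. Our proof of the bound $1/2$ attaches to each point $x$ a homeomorphism $f_x$ of $S^1$, which plays the role of the half-turn about $x$, and then sums over a $\Gamma$-orbit in the manner of a mass transport argument.
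\end{remark}

\begin{remark}
We do not know whether the bound for $\dim_HE_\kappa$ is attained when $0<\kappa<1$, nor whether $E_0$ can be non-empty for a metric without conjugate points.
\end{remark}

{\bf Structure of this paper.} Section \ref{basics} collects the facts we quote and derives some elementary comparisons between rays. Main Theorem \ref{main} and its corollary are proved in Section \ref{proof main}, and Theorem \ref{sharp} in Section \ref{examples}.

\section{Basics on minimal geodesics and horofunctions}\label{basics}

Fix $c_F\ge1$ with $F/c_F\le|.|_g\le c_FF$, and write $d_F$ for the $F$-distance. The letter $C$ denotes positive constants that may change from line to line. They depend only on $F$ and $g$ unless we say otherwise. Curves are often identified with their images. Each statement about forward ends has a backward version, obtained from the metric $F(-v)$.

\subsection{Asymptotic directions and strips}

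The following facts are due to Morse and Zaustinsky. See Theorems 1.2 and 2.5 and Lemmata 2.4 and 2.7 in \cite{part2}.

\begin{thm}\label{morse}
\begin{enumerate}
\item Any two distinct points of $X\cup S^1$ are joined by a minimal curve. Each such curve is within Hausdorff distance $D$ of the $g$-geodesic with the same endpoints, where $D$ depends only on $c_F$.
\item Each $\M(\g)$ has a rightmost member $c^0_\g$ and a leftmost member $c^1_\g$. These \emph{bounding geodesics} are equal or disjoint, and the closed strip $S_\g$ between them contains all members of $\M(\g)$.
\item Let $\al$ be an axis, $\g\ne\al$ and $\g(\infty)=\al(\infty)$. Then each member of $\M(\g)$ avoids $S_\al$ and is forward asymptotic to the bounding geodesic of $S_\al$ on its side.
\item Two different rays from one point do not meet again. Two forward asymptotic minimal geodesics are equal or disjoint.
\end{enumerate}
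\end{thm}

By (1), minimal geodesics whose types converge to $\g$ subconverge to a member of $\M(\g)$, after reparametrization. This remains true if the metric varies in a smoothly convergent sequence. Hence the relation $x\in S_\g$ is closed, and the \emph{width}
\[ w_0(\g):=d_g(c^0_\g,c^1_\g)\le 2D \]
is upper semi-continuous. By (3), a geodesic of positive width with an endpoint in $\Fix(\Gamma)$ is an axis.

\subsection{Horofunctions}

Suppose that $u:X\to\R$ satisfies $u(o)=0$ and $u(y)-u(x)\le d_F(x,y)$ for all $x,y$. A unit speed curve is \emph{calibrated} by $u$ if $u$ increases along it at unit rate. We write $u\in\HH_+(\xi)$ if every point is the initial point of a calibrated ray ending at $\xi$. These functions are $c_F$-Lipschitz for $d_g$. The group acts on them by $\tau u=u\circ\tau^{-1}-u(\tau^{-1}o)\in\HH_+(\tau\xi)$.

We quote the following from \cite[Section 3]{part1} and \cite[Theorems 4.3.8 and 4.11.5]{fathi}. Distances in $SX$ refer to a $\Gamma$-invariant Riemannian metric.

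\begin{lemma}\label{fathi}
Each ray ending at $\xi$ is calibrated by some $u\in\HH_+(\xi)$. A function $u$ as above is differentiable at interior points of calibrated curves. If $du(x)$ exists, then $du(x)$ and the initial vector of any calibrated ray from $x$ determine each other by the Legendre transform. If $c,c':[-1,1]\to X$ are calibrated by $u$, then
\[ d(\dot c(0),\dot c'(0))\le C\,d_g(c(0),c'(0)). \]
\end{lemma}

The last constant is uniform, since it comes from bounds on the second derivatives of $d_F$ at a fixed small distance, and $M$ is compact.

The next result is Corollary 1.8 of \cite{part2}, where it is deduced from Theorem \ref{schroeder}. We give a direct proof. Its first step is Schr\"oder's lemma on bounding horofunctions. The second is modelled on the fact that a geodesic current gives no mass to the geodesics ending at a point outside $\Fix(\Gamma)$, cf.\ \cite[Section 8.2]{martelli}.

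\begin{prop}\label{unique}
If $\xi\notin\Fix(\Gamma)$, then $\HH_+(\xi)$ has a single element $u_\xi$. In particular, if a ray and a minimal geodesic both end at $\xi$ and have a common point, then the ray is part of the geodesic.
\end{prop}

\begin{proof}
Let $\xi_n$ be a strictly monotone convergent sequence in $S^1$, and let $u_n,u_n'\in\HH_+(\xi_n)$ converge locally uniformly to $\bar u,\bar u'$. We claim that $\bar u=\bar u'$. Fix $x$, and let $v_n,v_n'$ be initial vectors of rays from $x$ to $\xi_n$ calibrated by $u_n,u'_n$. By Theorem \ref{morse}(4), rays from $x$ with distinct endpoints leave $x$ in the cyclic order of these endpoints. So $v_n,v_n'$ both precede $v_{n+1},v_{n+1}'$, and the two sequences have a common limit. Its ray is calibrated by both $\bar u$ and $\bar u'$. Hence $d\bar u=d\bar u'$ almost everywhere, which proves the claim.

Now suppose that $u,u'\in\HH_+(\xi)$ and that $h=u-u'$ satisfies $h(x)>h(y)$ for some $x,y$. The function $h$ is non-decreasing along a $u$-calibrated ray from $x$ to $\xi$, and non-increasing along a $u'$-calibrated ray from $y$ to $\xi$. These rays give points $x_n,y_n\to\xi$ at bounded distance from each other with $h(x_n)-h(y_n)\ge h(x)-h(y)$.

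After passing to a subsequence, choose distinct $\tau_n\in\Gamma$ such that $\tau_nx_n$, $\tau_ny_n$, $\tau_nu$ and $\tau_nu'$ converge. The last two limits are different. The points $\tau_n\xi$ are distinct because $\xi\notin\Fix(\Gamma)$, so they have a strictly monotone convergent subsequence. This contradicts the claim. The final assertion follows from Lemma \ref{fathi}.
\end{proof}

\subsection{Comparing rays}

Let $\xi\notin\Fix(\Gamma)$ and $u=u_\xi$. We shift the parameter of each ray or minimal geodesic ending at $\xi$ so that $u(c(t))=t$, and we put
\[ \rho_{c,c'}(t):=d_g(c(t),c'(t)). \]

\begin{lemma}\label{compare}
Let $c,c'$ be rays ending at $\xi$, and $\rho=\rho_{c,c'}$.
\begin{enumerate}
\item We have $d_g(c(t),c')\le\rho(t)\le C\,d_g(c(t),c')$, and $\rho(t)\le C$ for large $t$.
\item For large $t$ and $|t'-t|\le1$ we have $\rho(t')\le C\rho(t)$.
\item Let $a,b$ be disjoint minimal geodesics ending at $\xi$. Every point $x$ between them that is close enough to $\xi$ satisfies
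\[ d_g\big(x,a(u(x))\big)\le C\rho_{a,b}(u(x)). \]
\item Let $I\not\ni\xi$ be a closed arc whose complement is small enough, and let $a,b$ be minimal geodesics from the endpoints of $I$ to $\xi$. Then $\rho(t)\le C\rho_{a,b}(t)$ for large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $t'$ we have $|t-t'|\le c_Fd_g(c(t),c'(t'))$, since $u$ is Lipschitz. Hence $\rho(t)\le(1+c_F^2)d_g(c(t),c'(t'))$. Together with Theorem \ref{morse}(1) and the fact that $g$-rays to $\xi$ are asymptotic, this gives (1). Part (2) follows from Lemma \ref{fathi}, because the maps $\phi_F^t$ with $|t|\le1$ are uniformly Lipschitz.

For (3), fix a large $t_0$ and consider the loop formed by $a[t_0,\infty]$, $b[t_0,\infty]$ and the $g$-segment $[a(t_0),b(t_0)]$. It has winding number $\pm1$ about each $x$ between $a$ and $b$ that is close to $\xi$. The segments $[a(t),b(t)]$, $t\ge t_0$, contract this loop to $\xi$, so one of them contains $x$. For this $t$, both $d_g(x,a(t))$ and $|u(x)-t|$ are at most $C\rho_{a,b}(t)\le C$. Repeated use of (2) gives $\rho_{a,b}(t)\le C\rho_{a,b}(u(x))$, and (3) follows.

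In (4), the initial points of $c,c'$ lie strictly between $a$ and $b$ by Theorem \ref{morse}(1). By Proposition \ref{unique} the rays stay there. Apply (3) to $x=c(t)$ and to $x=c'(t)$.
\end{proof}

\section{The proof of the Main Theorem}\label{proof main}

\subsection{A family of circle homeomorphisms}

Call $(\eta,\xi)$ and $(\eta',\xi')$ \emph{parallel} if $\eta,\xi,\xi',\eta'$ are distinct and lie in this cyclic order, for one of the two orientations of $S^1$. That the point $f_x(\xi)$ below is well defined is Corollary 1.11 of \cite{part2}.

\begin{lemma}\label{flip}
For $x\in X$ and $\xi\in S^1$ there is a unique $f_x(\xi)\neq\xi$ with $x\in S_{(f_x(\xi),\xi)}$. The map $(x,\xi)\mapsto f_x(\xi)$ is continuous, each $f_x$ is a homeomorphism of $S^1$, and
\[ f_{\tau x}=\tau f_x\tau^{-1}\qquad\forall\tau\in\Gamma. \]
Two different types have disjoint strips if they have the same forward endpoint, or the same backward endpoint, or are parallel.
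\end{lemma}

\begin{proof}
Let $\g\ne\g'$ both end at $\xi$. Then members of $\M(\g)$ and of $\M(\g')$ do not meet. This follows from Proposition \ref{unique} if $\xi\notin\Fix(\Gamma)$, and from Theorem \ref{morse}(3),(4) otherwise. So $S_\g\cap S_{\g'}=\emptyset$, which gives uniqueness.

For existence, consider the set of $\eta\ne\xi$ such that $x$ lies on or to the left of some geodesic of type $(\eta,\xi)$, and the corresponding set for the right side. Both are closed in $S^1-\{\xi\}$, and together they cover it. Both are non-empty, as one sees by taking $\eta$ close to $\xi$ on either side. So they have a common point $\eta$, and then $x\in S_{(\eta,\xi)}$.

The same arguments for backward ends show that $f_x$ is bijective. The geodesic $(f_x(\xi),\xi)$ passes within $D$ of $x$, and the relation $x\in S_\g$ is closed. This gives continuity. Equivariance is clear.

Finally, $f_x$ has no fixed point, so it preserves orientation. If $x$ lay in the strips of parallel types $(\eta,\xi)$ and $(\eta',\xi')$, then $f_x$ would map an arc $[\xi,\xi']$ onto the arc $[\eta,\eta']$ containing it. It would then have a fixed point.
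\end{proof}

In particular, if $a,b$ run from the endpoints of an arc $I\not\ni\xi$ to $\xi$, then $f_x(\xi)\in I$ for all $x$ between $a$ and $b$.

\subsection{The exceptional directions}

Fix a closed arc $I\ne S^1$ and a number $d>0$. In this subsection constants may depend on $I$ and $d$. Set
\begin{align*}
U_n&:=\{x\in X:\ n\le\|x\|<n+1,\ |x-\eta|\ge d\ \ \forall\eta\in I\},\\
A_n(\xi)&:=\area\{x\in U_n: f_x(\xi)\in I\}.
\end{align*}
The functions $A_n$ are Borel by Lemma \ref{flip}. The following estimate is the heart of the proof.

\begin{lemma}\label{key}
Let $0<s\le1$, and let $\mu$ be a Borel measure on $S^1$ with $\mu(J)\le|J|^s$ for all arcs $J$. Then
\[ \int A_n\,d\mu\le Ce^{(1-2s)n}. \]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $B$ be a ball about $o$ whose translates cover $X$. Fix $y\in B$ and put $\Gamma_n=\{\tau\in\Gamma:\tau y\in U_n\}$, so that $\#\Gamma_n\le Ce^n$. For $\tau\in\Gamma_n$ consider the arc $J_\tau=f_{\tau y}^{-1}(I)$. We claim that
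\begin{equation}\label{sum}
\sum_{\tau\in\Gamma_n}|J_\tau|\le Ce^{-n}.
\end{equation}

Put $z=\tau o$. Then $1-|z|^2$ is comparable to $e^{-n}$, and $|\eta-z|\ge d/2$ for $\eta\in I$. We use the identity
\begin{equation}\label{moebius}
|\tau^{-1}\zeta-\tau^{-1}\zeta'|=\frac{(1-|z|^2)\,|\zeta-\zeta'|}{|1-\bar z\zeta|\,|1-\bar z\zeta'|},\qquad \zeta,\zeta'\in X\cup S^1,
\end{equation}
in which $|1-\bar z\zeta|=|\zeta-z|$ if $\zeta\in S^1$.

Taking $\zeta\in I$ and $\zeta'=o$, we see that $\tau^{-1}I$ lies within euclidean distance $Ce^{-n}$ of $\tau^{-1}o$. The points $\tau^{-1}o$ are uniformly $d_g$-separated and satisfy $\|\tau^{-1}o\|=n+O(1)$. So only boundedly many of them lie within $Ce^{-n}$ of a given point of $S^1$. Thus the arcs $\tau^{-1}I$, $\tau\in\Gamma_n$, overlap with multiplicity at most $C$. By equivariance,
\[ \tau^{-1}J_\tau=f_y^{-1}(\tau^{-1}I). \]
Since $f_y$ does not depend on $\tau$, these arcs also overlap with multiplicity at most $C$. Hence $\sum_\tau|\tau^{-1}J_\tau|\le C$.

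Next let $\xi\in J_\tau$ and $\eta=f_{\tau y}(\xi)\in I$. The geodesic $(\tau^{-1}\eta,\tau^{-1}\xi)$ passes within $D$ of $y$, so $|\tau^{-1}\xi-\tau^{-1}\eta|\ge1/C$. Now \eqref{moebius} gives $|\xi-z|\le Ce^{-n}$, and therefore
\[ |(\tau^{-1})'(\xi)|=\frac{1-|z|^2}{|\xi-z|^2}\ge e^n/C. \]
Thus $|J_\tau|\le Ce^{-n}|\tau^{-1}J_\tau|$, and \eqref{sum} follows.

By H\"older's inequality,
\[ \sum_{\tau\in\Gamma_n}\mu(J_\tau)\le(\#\Gamma_n)^{1-s}\Big(\sum_{\tau\in\Gamma_n}|J_\tau|\Big)^s\le Ce^{(1-2s)n}. \]
Fubini's theorem gives $\int A_n\,d\mu=\int_{U_n}\mu(f_x^{-1}I)\,dx$. This is at most the integral over $y\in B$ of the sum just estimated.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}(i),(ii)]
Let $\xi\notin\Fix(\Gamma)$ be at euclidean distance $>d$ from $I$. Let $a,b$ be minimal geodesics from the endpoints of $I$ to $\xi$, and write $\rho=\rho_{a,b}$. We first show that for large $t$
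\begin{equation}\label{area}
\rho(t)\le C\sum_{|n-\|a(t)\||\le C}A_n(\xi).
\end{equation}
By Lemma \ref{compare}, the arc $a[t,t+1]$ has distance at least $\rho(t)/C$ from $b$, and $\rho(t)\le C$. The curve $a$ has bounded $g$-geodesic curvature and satisfies $d_g(a(t),a(t'))\ge|t-t'|/c_F$. So it has a tubular neighborhood of uniform radius. Consequently, for a suitable $C$, the $g$-normal segments of length $\rho(t)/C$ issuing from $a[t,t+1]$ on the side of $b$ lie between $a$ and $b$, and they cover an area of at least $\rho(t)/C$. Each of their points $x$ satisfies $f_x(\xi)\in I$ and is close to $\xi$. This proves \eqref{area}.

Let $(1+\kappa)/2<s\le1$. By Lemma \ref{key}, the Borel set
\[ Z(I,d):=\Big\{\xi:\sum_n e^{\kappa n}A_n(\xi)=\infty\Big\} \]
is null for every measure $\mu$ as in that lemma. By Frostman's lemma \cite[Theorem 8.8]{mattila}, a Borel set of positive $s$-dimensional Hausdorff measure carries a non-zero measure of this kind. Hence $\dim_HZ(I,d)\le(1+\kappa)/2$.

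Let $I$ range over the arcs with rational angles as endpoints, and $d$ over the positive rationals. Suppose that $\xi\notin\Fix(\Gamma)$ lies in none of the sets $Z(I,d)$, and let $c,c'$ be rays to $\xi$. Choose $I$ as in Lemma \ref{compare}(4), and then $d$ smaller than the distance from $\xi$ to $I$. As $d_g(c(t),a(t))$ is bounded, \eqref{area} gives $e^{\kappa\|c(t)\|}\rho_{c,c'}(t)\to0$. So $\xi\notin E_\kappa$, which proves (i).

For (ii), apply Lemma \ref{key} with $s=1$ and Lebesgue measure. It shows that $\sum_n n^{-2}e^nA_n(\xi)<\infty$ almost everywhere, and we conclude in the same way.
\end{proof}

\subsection{Wide strips}

The first lemma concerns two geodesics passing close to an axis. It extends Lemma 3.7 of \cite{part2}, which deals with the translates of one strip.

\begin{lemma}\label{passage}
Let $\al$ be an axis, and use half-plane coordinates in which $\al=(0,\infty)$. Let $a_n,b_n$ be disjoint minimal geodesics of types $(\eta_n,\xi_n)$ and $(\eta_n',\xi_n)$, converging to $a,b\in\M(\al)$. Suppose that $\eta_n,\eta_n',\xi_n\notin\{0,\infty\}$ and $\eta_n'/\eta_n\to1$. Then $d_g(a,b)=0$.
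\end{lemma}

\begin{proof}
We have $\eta_n\to0$ and $\xi_n\to\infty$, and we may assume that both sequences have constant sign. If the signs agree, then the types of $a_n$ and $b_n$ are parallel to $\al$ and on the same side of it. By Lemma \ref{flip}, $a_n$ and $b_n$ lie on that side of $S_\al$. Their limits lie in $S_\al$, so both equal the same bounding geodesic.

Suppose that the signs differ and that $d_g(a,b)>0$. Let $\Omega$ be the open region between $a$ and $b$, and let $\tau\in\Gamma$ be given by $z\mapsto\lambda z$ with $\lambda>1$. For large $n$, all $k\ge1$ and all $\zeta,\zeta'$ in the interval between $\eta_n$ and $\eta_n'$, the types $(\zeta,\xi_n)$ and $(\lambda^k\zeta',\lambda^k\xi_n)$ are parallel. So the region between $a_n$ and $b_n$ is disjoint from its image under $\tau^k$. The same then holds for $\Omega$. Thus $\Omega$ embeds in $S_\al/\langle\tau\rangle$ and has finite area. But $\Omega$ contains infinitely many disjoint balls of radius $d_g(a,b)/2$, a contradiction.
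\end{proof}

The next proof follows the widening argument used by Coud\`ene and Schapira \cite{CS} for flat strips and by Schr\"oder \cite{part2}.

\begin{prop}\label{finite}
For $\e>0$, the set $G_\e:=\{\g\in\G:w_0(\g)\ge\e\}$ consists of axes, and only finitely many of them meet any compact subset of $X$.
\end{prop}

\begin{proof}
The set $G_\e$ is closed and $\Gamma$-invariant, and so is its set $G_\e'$ of accumulation points. If $G'_\e=\emptyset$, then only finitely many members of $G_\e$ meet a compact fundamental domain. Each member meets infinitely many translates of that domain, so it is an axis. It therefore suffices to show that $G'_\e=\emptyset$.

Suppose that $\g_n\in G_\e-\{\al\}$ converge to an axis $\al$. For large $n$ they share no endpoint with $\al$, by Theorem \ref{morse}(3). Lemma \ref{passage}, applied to their bounding geodesics, then gives a contradiction. So $G'_\e$ contains no axis, and hence its members have no endpoint in $\Fix(\Gamma)$.

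Now let $\g_n\in G_\e-\{\g\}$ converge to $\g$. By symmetry we may assume that each $\g_n$ has an endpoint strictly to the left of $\g$. Then $c^0_{\g_n}$ either meets $c^1_\g$ or lies to its left. Since all limits of $c^0_{\g_n}$ lie in $S_\g$, in both cases there are $x_n\in c^1_\g$ with $d_g(x_n,c^0_{\g_n})\to0$.

Passing to a subsequence, choose $\tau_n\in\Gamma$ such that $\tau_nx_n$ converges, $\tau_n\g\to\beta\in G'_\e$ and $\tau_n\g_n\to\beta'$. If $x_n$ is bounded, then $\beta=\beta'$. Otherwise we may assume that $x_n$ tends to one end of $\g$. Both $\g$ and $\g_n$ pass at bounded distance from $o$ and from $x_n$, so $\beta$ and $\beta'$ have the opposite end in common.

Take limits $a^i\in\M(\beta)$ of $\tau_nc^i_\g$ and $b^i\in\M(\beta')$ of $\tau_nc^i_{\g_n}$. The geodesics $a^1$ and $b^0$ meet, and they have a common forward or backward endpoint outside $\Fix(\Gamma)$. By Proposition \ref{unique} they coincide, so $\beta=\beta'$. The geodesics $a^0$ and $b^1$ lie on opposite sides of $a^1$, each at distance at least $\e$. Hence $\beta\in G_{2\e}$. As $\beta$ is not an axis, $G'_{2\e}\neq\emptyset$.

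So $G'_\e\ne\emptyset$ implies $G'_{2\e}\neq\emptyset$. Since widths are bounded, $G'_\e$ is empty.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}(iii)]
Suppose that the statement fails. By Lemma \ref{compare}, there is then $\e>0$ such that for each $n$ we can find $\xi_n\notin\Fix(\Gamma)$, minimal geodesics $a_n,b_n$ from points $\eta_n\ne\eta_n'$ to $\xi_n$, and arbitrarily large $t_n$ with
\begin{equation}\label{wide}
d_g(a_n(t),b_n)\ge\e\quad\text{and}\quad\rho_{a_n,b_n}(t)\le C\qquad\text{for }|t-t_n|\le n.
\end{equation}

Fix $n$, and consider the axes in $G_\e$ that pass within $D+1$ of $a_n(t)$. No axis ends at $\xi_n$. So by Proposition \ref{finite} these axes leave every compact set as $t\to\infty$, and both of their endpoints tend to $\xi_n$. In half-plane coordinates in which such an axis is $(0,\infty)$, the quotient $\eta_n'/\eta_n$ is the cross ratio of $\eta_n,\eta'_n$ with these two endpoints. It therefore tends to $1$. We choose $t_n$ so large that, for all such axes at $t=t_n$, the points $\eta_n,\eta_n'$ are not endpoints and $|\eta'_n/\eta_n-1|<1/n$.

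Passing to a subsequence, choose $\tau_n\in\Gamma$ such that $\tau_na_n(t_n+\cdot)$ and $\tau_nb_n(t_n+\cdot)$ converge to minimal geodesics $a$ and $b$. By \eqref{wide} they have the same type $\al$, and $d_g(a,b)\ge\e$. So $\al\in G_\e$ is an axis. For large $n$, the axis $\tau_n^{-1}\al$ passes within $D+1$ of $a_n(t_n)$. Hence Lemma \ref{passage} applies to $\tau_na_n$ and $\tau_nb_n$, and it gives $d_g(a,b)=0$, a contradiction.
\end{proof}

\subsection{The proof of the corollary}

\begin{proof}[Proof of Corollary \ref{stable}]
Let $\xi\notin E_0\cup\Fix(\Gamma)$, and let $c,c'$ be rays to $\xi$. Then $\rho_{c,c'}(t)\to0$ by Lemma \ref{compare}(1), and so $d(\dot c(t),\dot c'(t))\to0$ by Lemma \ref{fathi}.
\end{proof}

\section{The optimality of the Main Theorem}\label{examples}

Balls $B(x,r)$ in $X$ are taken with respect to $d_g$. We detect points of $E_0$ as follows.

\begin{lemma}\label{criterion}
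Let $\xi\notin\Fix(\Gamma)$ and $r>0$. Suppose that $x_k\to\xi$, that the points $\eta_k$ stay away from $\xi$, and that $B(x_k,r)\subset S_{(\eta_k,\xi)}$. Then $\xi\in E_0$.
\end{lemma}

\begin{proof}
Let $I\not\ni\xi$ be a closed arc containing all $\eta_k$ in its interior, and let $a,b$ run from its endpoints to $\xi$. By Lemma \ref{flip} the balls lie between $a$ and $b$. Lemma \ref{compare}(3) gives $\rho_{a,b}(u_\xi(x_k))\ge r/C$, where $u_\xi(x_k)\to\infty$. By Lemma \ref{compare}(1), $d_g(a(t),b)$ does not tend to zero.
\end{proof}

\subsection{Large exceptional sets}\label{bump}

Choose $r>0$ such that the balls $B(q,4r)$, $q\in\Gamma o$, are disjoint. Let $\lambda\ge1$ be a smooth function of $d_g(\cdot,\Gamma o)$. We require that it equals $1$ outside the balls $B(q,3r)$, and equals a constant $\Lambda>2\pi\sinh(3r)/r$ on the balls $B(q,2r)$. Put $F_*=\lambda\,|.|_g$.

Crossing the annulus $B(q,2r)-B(q,r)$ costs more than going once around $\partial B(q,3r)$. So no minimal geodesic meets any $B(q,r)$. The same argument applies to every Finsler metric that is $C^0$-close to $F_*$.

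\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Choose $g$ hyperelliptic, and choose coordinates so that $o$ projects to a fixed point of the involution. Then the half-turn $\iota_q$ about each $q\in\Gamma o$ normalizes $\Gamma$ and preserves $F=F_*$.

If $c$ has type $\g=(\iota_q\xi,\xi)$, then so does $t\mapsto\iota_qc(-t)$, and these two geodesics have $q$ on opposite sides. Therefore
\begin{equation}\label{symmetric}
B(q,r)\subset S_{(\iota_q\xi,\xi)}\qquad\forall q\in\Gamma o,\ \xi\in S^1.
\end{equation}

For $q\ne o$ put $q^*=q/|q|$. Every $g$-ray from $o$ stays within bounded distance of $\Gamma o$. So there is $K$ such that every point of $S^1$ lies in infinitely many of the arcs with center $q^*$ and radius $Ke^{-\|q\|}$. Let $W$ be the set of points lying in infinitely many of the concentric arcs of radius $K^2e^{-2\|q\|}$.

We use the mass transference principle \cite[Theorem 2]{BV}. It says that if $0<s<1$, $r_i\to0$, and almost every point lies in infinitely many arcs with centers $z_i$ and radii $r_i^s$, then the points lying in infinitely many arcs with centers $z_i$ and radii $r_i$ form a set of infinite $s$-dimensional Hausdorff measure. With $s=1/2$ this gives $\dim_HW\ge1/2$.

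Let $\xi\in W-\Fix(\Gamma)$, and let $q$ run through the corresponding orbit points, so that $q\to\xi$. In half-plane coordinates with $o=i$ and $q^*=0$, we have $|\xi|\le Ce^{-2\|q\|}$ and $\iota_q(z)=-e^{-2\|q\|}/z$. Hence $|\iota_q\xi|\ge1/C$. Back in the disc, this means that $\iota_q\xi$ stays away from $\xi$. By \eqref{symmetric} and Lemma \ref{criterion}, $\xi\in E_0$. So $\dim_HE_0\ge1/2$, and Main Theorem \ref{main}(i) gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
By compactness, there are $r>0$ and an open arc $J\ni\xi_0$ such that no minimal geodesic ending in $J$ meets $B(x,r)$. Hence $B(\tau x,r)\subset S_{(f_{\tau x}(\xi),\xi)}$ for all $\tau\in\Gamma$ and $\xi\in\tau J$. The sets
\[ O_n:=\bigcup_{\tau\in\Gamma}\big\{\xi\in\tau J:\ |\xi-\tau x|<1/n,\ |f_{\tau x}(\xi)-\xi|>1\big\} \]
are open, and $\bigcap_n O_n-\Fix(\Gamma)\subset E_0$ by Lemma \ref{criterion}. We show that each $O_n$ is dense.

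The geodesic flow of $g$ is ergodic and $f_x(J)$ is an open arc. So there is $\zeta\in J$ such that $\g=(f_x(\zeta),\zeta)$ has a dense backward orbit in the unit tangent bundle of $(M,g)$. Given $\xi\in S^1$, choose $t_k\to-\infty$ and $\tau_k\in\Gamma$ such that $d\tau_k(\dot\g(t_k))$ tends to the unit vector at $o$ pointing to $\xi$. Then $\tau_k\zeta\to\xi$, $\tau_kx\to\xi$ and $f_{\tau_kx}(\tau_k\zeta)\to-\xi$. So $\tau_k\zeta\in O_n$ for large $k$. Thus $E_0$ is residual.

The hypothesis holds for all metrics $C^0$-close to $F_*$, with $x=o$. Suppose finally that $\M(\al)$ is a single geodesic for each axis $\al$. By Proposition \ref{unique} and Theorem \ref{morse}(3),(4), two minimal geodesics through $x$ with the same forward endpoint coincide. So the endpoint map is a continuous injection into $S^1$ from the compact set of minimal directions at $x$. If it is onto, then this set is a circle and thus consists of all directions at $x$. If this happens for every $x$, then all geodesics are minimal and $F$ has no conjugate points.
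\end{proof}

\subsection{Failure of convergence in the mean}

In this subsection all metrics are Riemannian and conformal to $g$. We build a non-periodic strip as a limit of periodic ones, each of which follows its predecessor for most of its period. This scheme is borrowed from \cite{GIKN}. For the axis $\al$ of $\tau$, define the mean area
\[ m(F,\al):=\frac{\area(S_\al/\langle\tau\rangle)}{\operatorname{length}_g(\al/\langle\tau\rangle)}. \]

\begin{lemma}\label{step}
Let $m(F,\al)>m_0>0$, and let $K\subset\Int S_\al$ be compact. Then there are a metric $F'$ arbitrarily $C^\infty$-close to $F$ and an axis $\al'$ arbitrarily close to $\al$, with $\al'(\infty)\ne\al(\infty)$, such that $m(F',\al')>m_0$ and $K$ lies in the interior of the $F'$-strip of $\al'$.
\end{lemma}

\begin{proof}
The idea is to make the left boundary of $S_\al$ slightly longer than the right one. A geodesic that arrives from the left and leaves to the left must then choose between the two boundaries, and for a suitable perturbation both choices are minimal.

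Put $a=c^0_\al$ and $b=c^1_\al$. Both are invariant under the stabilizer of $\al$, so $b$ is not a translate of $a$, and we may assume that $b(0)\notin\Gamma a$. Choose smooth $\Gamma$-invariant functions $\psi,\varphi:X\to[0,1]$, as $C^\infty$-small as we wish, with zero sets $\Gamma a\cup\Gamma b$ and $\Gamma a$ respectively. Set
\[ F_s:=(1+\psi+s\varphi)F,\qquad 0\le s\le1. \]
These metrics have a common constant $D$. Both $a$ and $b$ are $F_0$-minimal.

Let $\tau\in\Gamma$ shift $a$ and $b$ forward by $\ell>0$, and $\al$ by $\ell_g$. We take $\ell$ large compared with $D$ and $d_g(a(0),b(0))$. Then the geodesics below pass the pairs of points $a(j\ell),b(j\ell)$ in the order of $j$. By enlarging $K$, we may assume that it contains a compact set $K_0$ with disjoint $\tau$-translates and $\area K_0>m_0\ell_g$.

Choose $\sigma\in\Gamma$ such that $\sigma\al(\infty)$ and $\sigma^{-1}\al(-\infty)$ lie to the left of $\al$. A high power of an element with both fixed points on that side will do. Let $\al_k$ be the axis of $\tau^k\sigma$. As $k\to\infty$,
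\[ \al_k(-\infty)\to\sigma^{-1}\al(-\infty),\qquad\tau^{-k}\al_k(\infty)\to\sigma\al(\infty). \]
So $\al_k$ lies to the left of $\al$, follows $a[0,k\ell]$ at bounded distance, and diverges from $\al$ outside this piece. Its period is $k\ell_g+O(1)$.

Let $k$ be large, let $0\le s\le k^{-1/2}$, and let $c$ be an $F_s$-minimal geodesic of type $\al_k$. Integrals along $c$ refer to $F$-length. Constants may depend on the choices made so far, but not on $k$, $s$, $c$ or the number $\theta$ below. The part of $c$ that follows $a[0,k\ell]$ has $F$-length at least $k\ell-C$. By comparison with $a$, it has $F_s$-length at most $k\ell+C$. Hence, on this part,
\begin{equation}\label{budget}
\int(\psi+s\varphi)\le C.
\end{equation}

We also need the following compactness property.
\begin{itemize}
\item[$(*)$] Let $k\to\infty$, and take arcs of such geodesics $c$, of fixed length and at bounded distance from $\al$, on which $\int\psi\to0$. Then, up to powers of $\tau$, they subconverge in $C^1$ to an arc of $a$ or of $b$.
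\end{itemize}
Indeed, a limit geodesic is $F_0$-minimal and shares its forward or backward endpoint with $\al$. It has an arc in $\Gamma a\cup\Gamma b$, so as a set it is a translate of $a$ or $b$. A translate of $\al$ that shares an endpoint with $\al$ equals $\al$, which proves $(*)$.

Fix a small $\theta>0$, and let $k$ be large depending on $\theta$. Call $j\in\{0,\dots,k\}$ an \emph{$a$-index} of $c$ if some tangent vector of $c$ is within $\theta$ of $\dot a(j\ell)$. Define $b$-indices in the same way. Since $\varphi(b(0))>0$, each $b$-index contributes at least $1/C$ to $\int\varphi$.

\emph{Step 1. The number of indices of neither kind is bounded in terms of $\theta$.} By $(*)$, each such index contributes to $\int\psi$ an amount bounded below in terms of $\theta$. Now apply \eqref{budget}.

\emph{Step 2. If $c$ has an $a$-index, then $s\ge1/(Ck)$.} Both ends of $c$ lie to the left of $b$. So $c$ has an arc to the right of $b$ which comes $\theta$-close to $a$ and has endpoints $p,p'\in b$. Here $d_F(p,p')\le k\ell+C$. Comparing this arc with $b$, we get
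\[ d_F(p,p')+\int_{\rm arc}\psi\le(1+s)\,d_F(p,p'). \]
The arc contains a point of $S_\al$ equidistant from $a$ and $b$. By $(*)$, $\int_{\rm arc}\psi\ge1/C$, and the claim follows.

\emph{Step 3. If $c$ has an $a$-index $j$, then it has at most $C\theta k$ $b$-indices.} Suppose that there are $\nu\ge2$ $b$-indices smaller than $j$. Let $i$ be the first and $i+n$ the last of them. Let $y_i,y_{i+n},y_j$ be the corresponding points of $c$. The $F_s$-length of $c$ from $y_i$ to $y_{i+n}$ is at least
\[ n\ell-C\theta+s(\nu-1)/C. \]
We form a competing path from $y_i$ to $y_j$. It follows the $\tau^{-n}$-translate of the piece of $c$ from $y_{i+n}$ to $y_j$, and then the arc $a[(j-n)\ell,j\ell]$, which has $F_s$-length $n\ell$. The three gaps are closed at a total cost of at most $C\theta$. Minimality of $c$ gives $s(\nu-1)\le C\theta$. By Step 2, $\nu\le C\theta k$. The $b$-indices larger than $j$ are treated in the same way.

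By Steps 1 and 3, there is $C_1$ such that each $c$ has at least $(1-C_1\theta)k$ $a$-indices, or at least that many $b$-indices. Consider the set of $s\in[0,k^{-1/2}]$ admitting a geodesic $c$ of the first kind, and the corresponding set for the second kind. Both are closed, and together they cover the interval. The second contains $0$, by Steps 1 and 2. The first contains $k^{-1/2}$, because there \eqref{budget} allows at most $C\sqrt k$ $b$-indices. So some $s$ admits a geodesic $c$ of the first kind and a geodesic $c'$ of the second.

At least $(1-2C_1\theta)k-1$ values of $j$ are $a$-indices of $c$ and $b$-indices of $c'$. For these, $\tau^jK$ lies strictly between $c$ and $c'$, provided that $\theta$ is small and $k$ is large. This is because $\tau^{-j}c\to a$ and $\tau^{-j}c'\to b$ as $\theta\to0$ and $k\to\infty$. It follows that
\[ m(F_s,\al_k)\ge\frac{(1-2C_1\theta)\,k\area K_0-C}{k\ell_g+C}>m_0 \]
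for small $\theta$ and large $k$. Choose one such $j$ in $[k/3,2k/3]$, and put $F'=F_s$ and $\al'=\tau^{-j}\al_k$. As $k\to\infty$, $\al'$ tends to $\al$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Let $F_1$ be the metric from the proof of part (i), and let $\al_1$ pass through $o$ and another point $q\in\Gamma o$. It is the axis of $\iota_q\iota_o\in\Gamma$. By \eqref{symmetric} we can fix $0<m_0<m(F_1,\al_1)$. Let $H$ be the closed half-plane bounded by the perpendicular to $\al_1$ at $o$ and containing the forward half of $\al_1$. Put $K_0=\emptyset$.

Suppose that we have $F_n$ and an axis $\al_n$ close to $\al_1$, with $m(F_n,\al_n)>m_0$ and with $K_{n-1}$ in the interior of the $F_n$-strip $S_n$ of $\al_n$. Choose a small $0<r_n<\min(1/n,w_0(\al_n)/4)$, and then a large $T_n\ge n^2$, such that $\omega(T_n/n)\le r_n/n$ and the compact set
\[ K_n:=K_{n-1}\cup\{x\in S_n\cap H:\ \|x\|\le T_n,\ d_g(x,\partial S_n)\ge r_n\} \]
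has area at least $m_0T_n$. Lemma \ref{step} with $K=K_n$ yields $F_{n+1}$ and $\al_{n+1}$.

We take the steps so small that $F_n$ converges smoothly to a Riemannian metric $F$, and $\al_n$ converges to some $\g$ close to $\al_1$. We can also arrange that $\xi=\g(\infty)\notin\Fix(\Gamma)$. To do so, enumerate $\Fix(\Gamma)$, choose $\al_{n+1}(\infty)$ different from its $n$-th point, and keep the later steps too small to reach that point.

The bounding geodesics of $S_n$ subconverge to $F$-minimal geodesics of type $\g$. Hence the $F$-strip $S_\g$ contains every $K_n$. Let $a,b$ be its bounding geodesics, and put $u=u_\xi$ and $\rho=\rho_{a,b}$. Constants now depend on the limit objects, but not on $n$. On $S_\g\cap H$ we have $\|x\|/C-C\le u(x)\le C\|x\|$.

By Lemma \ref{compare}(2),(3), the part of $S_\g\cap H$ where $t\le u\le t+1$ has area at most $C\rho(t)$ for large $t$. Therefore
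\[ m_0T_n\le\area K_n\le C+C\int_0^{CT_n}\rho(t)\,dt. \]
With Lemma \ref{compare}(1), this proves the first assertion.

The set $K_n$ also contains a ball of radius $r_n$ within bounded distance of each point of $\al_n\cap H\cap B(o,T_n)$. The values of $u$ at the centers of these balls are $C$-dense in $[0,T_n/C]$. Lemma \ref{compare} now gives $d_g(a(t),b)\ge r_n/C$ for $t_0\le t\le T_n/C$, where $t_0$ does not depend on $n$. Since $r_n\to0$, for large $n$ the same bound holds on $[0,t_0]$. So for large $n$ and $T=T_n/n$,
\[ \min_{0\le t\le T}d_g(a(t),b)\ge r_n/n\ge\omega(T).\qedhere \]
\end{proof}

\end{document}
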